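\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Critical measures: reflection groups and supports]{Critical measures for vector energy: reflection groups, spectral curves and the structure of supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

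\begin{document}

\begin{abstract}
Mart\'{\i}nez-Finkelshtein and Silva proved, for one $3\times3$ interaction matrix, that a vector-valued critical measure gives rise to a cubic spectral curve and lives on finitely many analytic arcs, provided that the supports of its components have zero area and meet in a finite set. We remove the hypothesis on the area, and we extend the theorem to every admissible interaction matrix whose associated reflection group is finite. For all other admissible matrices, which include all other positive definite ones, there are critical measures with disjoint supports and no algebraic spectral curve.

We also show that finiteness of the intersections need not be assumed: it follows, together with the spectral curve, when the components are mutually singular and have bounded Cauchy transforms. Among mutually singular critical measures, we characterize those that have a spectral curve.

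The main ingredient is a scalar result. A compactly supported positive measure whose Cauchy transform satisfies a polynomial equation almost everywhere is supported on finitely many analytic arcs and points. This removes the null-support hypothesis from a theorem of Bj\"ork, Borcea and B{\o}gvad and answers a question of Shapiro.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Historical background}

In the theory of Stahl \cite{Stahl} and of Gonchar and Rakhmanov \cite{GR}, the zeros of non-hermitian orthogonal polynomials accumulate on curves with a symmetry called the $S$-property. The limiting distributions are stationary for the logarithmic energy under smooth deformations of the plane. Such \emph{critical measures} were studied by Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MR}, and for polynomial external fields by Kuijlaars and Silva \cite{KS}. Their Cauchy transforms solve quadratic equations, and their supports consist of trajectories of quadratic differentials.

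Multiple orthogonality leads to several measures, coupled by an interaction matrix. Mart\'{\i}nez-Finkelshtein and Silva \cite{MS} introduced critical measures in this setting, for a $3\times 3$ matrix of rank two that combines attraction and repulsion, and applied them in \cite{MS2,MS3}. Their structure theorem \cite[Theorem~1.2]{MS} produces a cubic equation for three combinations of the Cauchy transforms, and shows that the supports are finite unions of analytic arcs. It assumes in advance that the supports have zero area and that any two of them meet in a finite set. The authors expected the first assumption to be superfluous. They also suggested that an interaction matrix of rank $r$ should lead to an equation of degree $r+1$.

Spectral curves for other matrices are known when the supports lie on the real line. Balogh and Bertola \cite{BB} obtained an equation of degree $r+1$ for equilibrium measures with the interaction of a Nikishin chain. The idea of describing the jumps of Cauchy transforms across real cuts by a reflection group, whose finite orbits give spectral curves of finite degree, is found in the work of Borot, Eynard and Wei{\ss}e \cite{BEW} and of Borot, Gorin and Guionnet \cite[Chapter~13]{BGG}. We use the same idea. The additional difficulty here is that nothing is known in advance about the supports, so there are no cuts across which to compute a jump.

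The assumption on the area in \cite{MS} comes from a theorem of Bj\"ork, Borcea and B{\o}gvad \cite[Theorem~2]{BBB}: if a positive measure is supported on a compact set of zero area and its Cauchy transform satisfies a polynomial equation, then the support consists of analytic curves and points. For special equations, or under nondegeneracy conditions on the branches, results without that assumption were obtained in \cite{BR,BoBo,MR}. The general case is relevant to the theory of mother bodies \cite{BoSh}, and Shapiro \cite[Section~6]{Sh} recently posed it as an open question. We settle it in Theorem~\ref{thm:scalar}.

\subsection{Main results: general interaction matrices}

Let $A=(a_{jk})$ be a real symmetric positive semidefinite $d\times d$ matrix of rank $r$. We write it as a Gram matrix,
\[
a_{jk}=\ip{\beta_j}{\beta_k},\qquad \beta_1,\dots,\beta_d\in\R^r,
\]
where the $\beta_j$ span $\R^r$, and we extend the scalar product \emph{bilinearly} to $\C^r$. We call $A$ \emph{admissible} if no two of the $\beta_j$ are parallel and there is $\rho\in\R^r$ with
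\begin{equation}\label{eq:rho}
\ip{\rho}{\beta_j}>0,\qquad j=1,\dots,d.
\end{equation}
Condition \eqref{eq:rho} says that $\ker A$ contains no nonzero vector with nonnegative entries. Every positive definite matrix is admissible, and so is the matrix of \cite{MS}. \emph{Throughout the paper $A$ is admissible.} We associate with it the group $W\subset O(r)$ generated by the reflections
\[
s_j(x)=x-\frac{2\ip{\beta_j}{x}}{a_{jj}}\,\beta_j,\qquad j=1,\dots,d.
\]

The external fields are $\phi_j=\re\Phi_j$, where
\begin{equation}\label{eq:fields}
\Phi_j=2\ip{\beta_j}{V},\qquad V:\C\to\C^r \text{ a polynomial}.
\end{equation}
Up to irrelevant constants, \eqref{eq:fields} means that $(\Phi_1',\dots,\Phi_d')$ takes values in the range of $A$. This is the compatibility condition of \cite{MS}, and it is void if $A$ is invertible.

For a compactly supported positive measure $\mu$ we put
\[
U^\mu(z)=\int\log\frac1{|x-z|}\,d\mu(x),\qquad C^\mu(z)=\int\frac{d\mu(x)}{x-z},
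\]
so that $2\partial U^\mu=C^\mu$ and $\db C^\mu=-\pi\mu$ as distributions. ``Almost everywhere'' in the plane refers to the area measure $m_2$. We consider vectors $\vec\mu=(\mu_1,\dots,\mu_d)$ of compactly supported positive measures, each of finite logarithmic energy and hence without atoms. The total energy is
\[
E(\vec\mu)=\sum_{j,k=1}^d a_{jk}\int U^{\mu_j}\,d\mu_k+\sum_{j=1}^d\int\phi_j\,d\mu_j .
\]

\begin{definition}
The vector $\vec\mu$ is \emph{critical} if $\frac{d}{dt}E(\vec\mu^{\,t})\big|_{t=0}=0$ for every complex-valued $h\in C_c^2(\C)$, where $\vec\mu^{\,t}$ is the pushforward of $\vec\mu$ by $z\mapsto z+th(z)$, $t\in\R$.
\end{definition}

This is the definition of \cite{MS}, with no condition on the supports. The masses are preserved by the variations and play no role. We set
\[
\xi=V'+\sum_{j=1}^d\beta_j\,C^{\mu_j},\qquad S=\bigcup_{j<k}\,(\supp\mu_j\cap\supp\mu_k).
\]
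We call $\xi$ \emph{algebraic} if for each $\lambda\in\R^r$ there is a nonzero polynomial $Q$ with $Q(z,\ip{\lambda}{\xi(z)})=0$ almost everywhere. A \emph{finite analytic graph} is the union of a finite set $Z$ and of finitely many disjoint open analytic arcs in $\C\setminus Z$, each of finite length and with endpoints in $Z$. On an oriented arc, the subscripts $+$ and $-$ denote boundary values from the left and from the right.

\begin{thm}\label{thm:main}
Suppose that $W$ is finite and that $\vec\mu$ is critical. The following conditions are equivalent.
\begin{enumerate}[\rm (a)]
\item The set $S$ is finite.
\item The $\mu_j$ are mutually singular, and $\xi$ is essentially bounded near every point outside a finite set.
\item The $\mu_j$ are mutually singular, and for every $W$-invariant polynomial $P$ the function $P(\xi)$ agrees almost everywhere with a rational function.
\item The $\mu_j$ are mutually singular, and $\xi$ is algebraic.
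\end{enumerate}
If they hold, then:
\begin{enumerate}[\rm (i)]
\item For an invariant polynomial $P$ of degree $m\ge1$, the poles of $P(\xi)$ in $\C$ lie in $S$ and have order at most $m-1$. In particular, for $\lambda\in\R^r$ the function $\ip{\lambda}{\xi}$ solves the equation
\begin{equation}\label{eq:curve}
\prod_{\lambda'\in W\lambda}\bigl(w-\ip{\lambda'}{\xi(z)}\bigr)=0,
\end{equation}
whose coefficients are rational functions of $z$.
\item Each $\supp\mu_j$ is a finite analytic graph, and on its arcs
\begin{equation}\label{eq:jump}
\xi_+=s_j\,\xi_-,\qquad d\mu_j=\frac{\ip{\beta_j}{\xi_+}}{\pi i\,a_{jj}}\,dz .
\end{equation}
\item If the invariants of $W$ are generated by homogeneous polynomials of degree at most $N$, then the density of $\mu_j$ with respect to arclength is $O(|z-p|^{-1+1/N})$ near $p\in S$. It is locally bounded off $S$.
\end{enumerate}
\end{thm}

In (b) the supports could a priori coincide and have positive area. By \eqref{eq:jump}, the arcs of $\supp\mu_j$ are trajectories of $-\ip{\beta_j}{\xi}^2dz^2$. Moreover $\ip{\beta_j}{\xi}=2\partial\bigl(\sum_ka_{jk}U^{\mu_k}+\phi_j/2\bigr)$ changes sign across these arcs, which is the equilibrium condition together with the $S$-property.

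The next statement supplies the converse, and the local structure for arbitrary $W$.

\begin{thm}\label{thm:local}
A vector $\vec\mu$ is critical if and only if $\ip{\xi}{\xi}$ agrees almost everywhere with a polynomial. This polynomial is then
\begin{equation}\label{eq:R}
R(z)=\ip{V'(z)}{V'(z)}-\sum_{j=1}^d\int\frac{\Phi_j'(x)-\Phi_j'(z)}{x-z}\,d\mu_j(x).
\end{equation}
If $\vec\mu$ is critical, then near each point of $\supp\mu_j\setminus S$ the set $\supp\mu_j$ coincides with a finite analytic graph, and \eqref{eq:jump} holds on its arcs.
\end{thm}

The first assertion extends the converse theorem \cite[Theorem~1.3]{MS} and drops its regularity hypotheses. It is an instance of the familiar principle that stationarity under inner variations means holomorphy of the Hopf differential; see \cite{Rod} for the scalar case.

The restriction to finite groups in Theorem~\ref{thm:main} is necessary.

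\begin{thm}\label{thm:sharp}
\begin{enumerate}[\rm (i)]
\item For every admissible $A$ and all positive $m_1,\dots,m_d$ there are a polynomial $V$ and a critical measure whose components have masses $m_j$ and pairwise disjoint supports in $\R$.
\item Let $\vec\mu$ be critical, with nonzero components whose supports are pairwise disjoint and have a union with connected complement. If $Q\not\equiv0$ is a polynomial and $Q(z,\ip{\lambda}{\xi(z)})=0$ almost everywhere, then $\deg_wQ(z,w)\ge\#W\lambda$.
\end{enumerate}
Consequently, $W$ is finite if and only if $\xi$ is algebraic for every $V$ and every critical measure with finite $S$.
\end{thm}

\begin{remark}
Thus the degree of the spectral curve is governed by $W$, and not by the rank alone. Let $W$ be finite and irreducible, and $\lambda\ne0$. The orbit $W\lambda$ spans $\R^r$ and has sum zero, so it has at least $r+1$ points. If it has exactly $r+1$, they are the vertices of a simplex, on which reflections act as transpositions. A transitive group generated by transpositions is the full symmetric group. Hence the degree $r+1$ suggested in \cite{MS} is correct precisely for type $A_r$. For $A=\left(\begin{smallmatrix}1&\cos\vartheta\\ \cos\vartheta&1\end{smallmatrix}\right)$, the least degree that works for all critical measures with finite $S$ is $m$ when $\vartheta=\pi/m$, $m\geq3$, and no degree works when $\vartheta/\pi$ is irrational.
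\end{remark}

\subsection{Main results: algebraic Cauchy transforms}

The statements above about supports rest on the following theorem.

\begin{thm}\label{thm:scalar}
Let $u\not\equiv-\infty$ be subharmonic in a domain $\Omega$. Suppose that
\[
Q(z,2\partial u(z))=0\quad\text{almost everywhere in }\Omega,
\]
where $Q(z,w)\not\equiv0$ is a polynomial in $w$ with coefficients holomorphic in $\Omega$. Then in every disc $B$ with $\overline B\subset\Omega$ the support of $\Delta u$ coincides with a finite analytic graph. Near each point of its arcs, $u=\max(H,\widetilde H)$ for two harmonic functions with different gradients, and $\Delta u=|\nabla H-\nabla\widetilde H|\,ds$ on the arc.

In particular, if $\mu$ is a compactly supported finite positive measure and $C^\mu$ satisfies a nontrivial polynomial equation almost everywhere, then $\supp\mu$ is a finite analytic graph.
\end{thm}

The last assertion is the case $u=-U^\mu$. It shows that the zero-area hypothesis in \cite[Theorem~2]{BBB} and in \cite[Section~6]{Sh} is always satisfied. Our proof does not use the results of \cite{BBB}.

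\subsection{The cubic equation, and two examples}

The matrix of \cite{MS} corresponds to the vectors
\begin{equation}\label{eq:A2}
\beta_1=\tfrac1{\sqrt2}(1,-1,0),\qquad \beta_2=\tfrac1{\sqrt2}(1,0,-1),\qquad \beta_3=\tfrac1{\sqrt2}(0,-1,1)
\end{equation}
in the plane $x_1+x_2+x_3=0$. We may take $\rho=\beta_1$, and $W$ permutes the three coordinates. Condition \eqref{eq:fields} reads $\Phi_1'-\Phi_2'=\Phi_3'$, and the coordinates of $\sqrt2\,\xi$ are
\begin{gather*}
\xi_1=\tfrac13(\Phi_1'+\Phi_2')+C^{\mu_1}+C^{\mu_2},\qquad
\xi_2=-\tfrac13(\Phi_1'+\Phi_3')-C^{\mu_1}-C^{\mu_3},\\
\xi_3=\tfrac13(\Phi_3'-\Phi_2')-C^{\mu_2}+C^{\mu_3}.
\end{gather*}

\begin{cor}\label{cor:cubic}
Let $\vec\mu$ be critical for \eqref{eq:A2}. Assume either that $S$ is finite, or that the components are mutually singular and their Cauchy transforms are essentially bounded near every point outside a finite set. Then $S$ is finite, the supports are finite analytic graphs, and $\xi_1,\xi_2,\xi_3$ are the solutions of
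\[
w^3-R(z)w+D(z)=0,
\]
where $R$ is given by \eqref{eq:R} and $D$ is rational, with poles of order at most $2$ lying in $S$. At a pole of $D$, the density on each incident arc is asymptotic to $\frac{\sqrt3}{2\pi}|D(z)|^{1/3}$. If the Cauchy transforms are bounded, then $D$ is a polynomial.
\end{cor}

This contains all the conclusions of \cite[Theorem~1.2]{MS}. The following examples show that neither half of condition (b) can be omitted, and that ``finite'' cannot be replaced by ``countable'' in (a) or (b).

\begin{example}[Countably many contacts]
Put $b=3\sqrt3/2$. By \cite[Example~1.4]{MS}, there are positive measures $\nu_1$ on $[-b,0]$ and $\nu_2$ on $[0,b]$, each of mass $1/2$, such that $C^{\nu_1}+C^{\nu_2}$, $1-C^{\nu_1}$ and $-1-C^{\nu_2}$, evaluated at $\zeta$, are the solutions of $w^3-w=1/\zeta$. Let
\[
G(z)=\sum_{n\ge1}\frac{2^{-n}}{z-1/n},\qquad F=1/G .
\]
The functions $C^{\nu_j}\circ F$ preserve the upper half plane, commute with conjugation, and are holomorphic at infinity with leading term $-1/(2z)$. So they equal $C^{\mu_j}$ for compactly supported positive measures $\mu_1,\mu_2$ on $\R$.

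Take $\mu_3=0$ and $(\Phi_1,\Phi_2,\Phi_3)=(-z,z,-2z)$. Then $\xi_1,\xi_2,\xi_3$ are the solutions of $w^3-w=G(z)$. Hence $|\xi|\le C(1+|G|^{1/3})$ belongs to $L^3_{\rm loc}$. By Morrey's inequality the potentials are continuous, so the energies are finite. Since $\ip{\xi}{\xi}=1$, the vector $\vec\mu$ is critical by Theorem~\ref{thm:local}.

Outside the origin, $\supp\mu_1\subset F^{-1}([-b,0])$ and $\supp\mu_2\subset F^{-1}([0,b])$. Thus $S$ lies in the countable set $\{0\}\cup\{1/n:n\geq1\}$, the components are mutually singular, and $\xi$ is locally bounded off this set. But $\xi_1\xi_2\xi_3=G$ is not rational. Each point $1/n$ belongs to a support, while the zeros of $G$, which separate these points, do not. So the union of the supports has infinitely many components.
\end{example}

\begin{example}[Bounded Cauchy transforms with overlap]
Let $A$ be admissible with $d\ge2$. Choose an orthonormal basis $e_1,e_2$ of the span of $\beta_1,\beta_2$, with $e_2$ a positive multiple of $\beta_1+\beta_2$. For a nonempty bounded open set $O\subset\R$, put $d\tau=\dist(x,\R\setminus O)\,dx$ and $\theta=\varepsilon C^\tau$. The density of $\tau$ is Lipschitz, so $\theta$ is bounded. Define $g_1,g_2$ by
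\[
e_1\cos\theta+e_2\sin\theta=e_1+g_1\beta_1+g_2\beta_2 .
\]
The imaginary part of the left side is $\sinh(\im\theta)\,\bigl(e_2\cos\re\theta-e_1\sin\re\theta\bigr)$. For small $\varepsilon>0$ it follows that $\im g_1$ and $\im g_2$ are comparable with $\im\theta$ in the upper half plane. Therefore $g_j=C^{\mu_j}$, where $\mu_j$ has density comparable with that of $\tau$.

Take the other components equal to zero and $V=ze_1$. Then $\xi$ is bounded and $\ip{\xi}{\xi}=1$, so $\vec\mu$ is critical. Both supports equal $\overline O$, which may have infinitely many components. In that case $\xi$ is not algebraic, by Theorem~\ref{thm:scalar} applied to $\ip{\rho}{\beta_1}\mu_1+\ip{\rho}{\beta_2}\mu_2$.
\end{example}

Two matters are not settled here. When $W$ is infinite and $S$ is finite, Theorem~\ref{thm:local} does not exclude an accumulation of arcs at a point of $S$. Also, Theorem~\ref{thm:main} does not cover systems in which non-interacting components share an arc, as they may in the equilibrium problems of \cite{BB}.

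\subsection{Structure of the rest of the paper}

Theorem~\ref{thm:scalar} is proved in Section~\ref{sec:scalar}. Section~\ref{sec:critical} contains the proofs of Theorems~\ref{thm:local} and~\ref{thm:main} and of Corollary~\ref{cor:cubic}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. The appendix states the facts that we use about sets of finite perimeter and about definable sets.

\section{Algebraic Cauchy transforms}\label{sec:scalar}

We first show that $u$ is semiconvex away from the singularities of the equation. At generic points this makes $u$ a maximum of harmonic functions. We then count the vertices of the resulting graph.

\subsection{From the equation to convexity}

We begin with an elementary product estimate, for which no novelty is claimed.

\begin{lem}\label{lem:product}
Let $f,g$ be bounded functions on a disc $B$ such that $\db f$ and $\db g$ are finite measures. Then $\db(fg)$ is a finite measure, and
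\[
|\db(fg)|\le\|g\|_\infty|\db f|+\|f\|_\infty|\db g| .
\]
Consequently, suppose that $f_1,\dots,f_n$ are bounded and $|\db f_i|\le\tau$ for a finite measure $\tau$. If $F$ is a polynomial in $f_1,\dots,f_n$ with bounded holomorphic coefficients, then $|\db F|\le C\tau$ for some constant $C$.
\end{lem}

\begin{proof}
Let the subscript $\varepsilon$ denote convolution with a standard nonnegative mollifier. For $\varphi\in C_c^\infty(B)$ and small $\varepsilon$,
\begin{align*}
\Bigl|\int f_\varepsilon g_\varepsilon\,\db\varphi\,dm_2\Bigr|
&=\Bigl|\int\varphi\,\bigl(g_\varepsilon(\db f)_\varepsilon+f_\varepsilon(\db g)_\varepsilon\bigr)\,dm_2\Bigr|\\
&\le\|g\|_\infty\int|\varphi|_\varepsilon\,d|\db f|+\|f\|_\infty\int|\varphi|_\varepsilon\,d|\db g| .
\end{align*}
As $\varepsilon\to0$, we have $f_\varepsilon g_\varepsilon\to fg$ boundedly and almost everywhere, and $|\varphi|_\varepsilon\to|\varphi|$ uniformly. This proves the first assertion. The second follows by induction on the degree.
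\end{proof}

In the next two lemmas, $f_1,\dots,f_n$ are holomorphic near a point $p$ and have distinct values at $p$, and $u$ is subharmonic near $p$ with
\begin{equation}\label{eq:inclusion}
2\partial u(z)\in\{f_1(z),\dots,f_n(z)\}\quad\text{almost everywhere}.
\end{equation}
The gradient of $u$ is locally bounded, so $u$ is locally Lipschitz. We denote by $H_j$ the harmonic function with $2\partial H_j=f_j$ and $H_j(p)=u(p)$. As a vector in the plane, $\nabla H_j=\overline{f_j}$.

\begin{lem}\label{lem:convex}
There is a constant $C$ such that $u+C|z|^2$ is convex in a disc centered at $p$.
\end{lem}

\begin{proof}
We work in a small disc, on whose closure the $f_j$ are holomorphic and pairwise different at every point. The function $f=2\partial u$ is bounded, and $\db f=\frac12\Delta u$ is a finite measure. The characteristic function of $E_j=\{f=f_j\}$ is
\[
\chi_j=\prod_{k\ne j}\frac{f-f_k}{f_j-f_k}.
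\]
By Lemma~\ref{lem:product}, $\db\chi_j$ is a finite measure. Since $\chi_j$ is real, its real and imaginary parts are $\frac12\partial_x\chi_j$ and $\frac12\partial_y\chi_j$. Thus the $E_j$ form a partition into sets of finite perimeter.

Differentiating $\nabla u=\sum_j\chi_j\nabla H_j$ and using \eqref{eq:partition}, we get
\[
D^2u=\sum_j\chi_j\,D^2H_j\;m_2+\sum_{j<k}(\nabla H_j-\nabla H_k)\otimes\nu_j\;\mathcal H^1|_{\partial^*E_j\cap\partial^*E_k}.
\]
The first sum has bounded density and zero trace. The second is the singular part of $D^2u$. Its density is almost everywhere a matrix of rank one. This matrix is symmetric because $D^2u$ is, and it has nonnegative trace because $\Delta u\ge0$. Such a matrix is positive semidefinite. Hence $D^2(u+C|z|^2)\ge0$ for large $C$.
\end{proof}

\subsection{The local structure at a generic point}

Representations as a maximum were obtained under convex-position assumptions on the branches in \cite{BoBo} and \cite[Theorems~1.5 and~1.7]{BBB}. We need a version that allows permanently collinear branches and assumes nothing about the support.

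\begin{lem}\label{lem:max}
Assume in addition that, for distinct $i,j,k$,
\begin{equation}\label{eq:generic}
\text{if }\ \frac{f_i-f_j}{f_k-f_j}\ \text{ is real at $p$, then it is constant.}
\end{equation}
Then $u=\max_{j\in J}H_j$ near $p$, for a set of indices $J$ such that every $\nabla H_j(p)$, $j\in J$, is an extreme point of the convex hull of these gradients.
\end{lem}

\begin{proof}
We may assume that $n\ge2$. Let now $E_j$ be the set of points where $u$ is differentiable and $2\partial u=f_j$, so that $\bigcup_jE_j$ has full measure. Fix $j$. We claim that for a small enough disc $N$ centered at $p$,
\begin{equation}\label{eq:min}
(u-H_j)(y)\ge(u-H_j)(x),\qquad x\in E_j\cap N,\quad y\in N .
\end{equation}

For $i\ne j$, the function $g_i(z)=\int_p^z(f_i-f_j)\,d\zeta$ is conformal near $p$, and $\re g_i=H_i-H_j$. For distinct $x,y\in N$ consider the paths
\[
\gamma_i(t)=g_i^{-1}\bigl((1-t)g_i(x)+tg_i(y)\bigr),\qquad 0\le t\le1 .
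\]
As $N$ shrinks, $\gamma_i\to p$ and $\gamma_i'/(y-x)\to1$, uniformly in $x,y,t$. Put $e=(y-x)/|y-x|$, and choose $i\neq j$ so as to minimize $|\re(g_i'(p)e)|/|g_i'(p)|$. Let $k\ne j$.

If $g_k'(p)/g_i'(p)$ is real, then by \eqref{eq:generic} the function $g_k$ is a real multiple of $g_i$, and $(\re g_k\circ\gamma_i)'$ is constant. If the ratio is not real, the linear forms $e\mapsto\re(g_i'(p)e)$ and $e\mapsto\re(g_k'(p)e)$ are independent. The choice of $i$ then gives $|\re(g_k'(p)e)|\ge c$, with $c>0$ independent of $x$ and $y$. So $(\re g_k\circ\gamma_i)'$ has no zeros on $[0,1]$, provided that $N$ is small. Altogether there is $\delta>0$, depending on $x$ and $y$, such that none of the functions $(\re g_k\circ\gamma_i)'$ takes a value in $(-\delta,0)$.

Put $v=(u-H_j)\circ\gamma_i$. Lemma~\ref{lem:convex} applies to $(u-H_j)\circ g_i^{-1}$ at the origin. Hence, for small $N$, the function $v(t)+Ct^2$ is convex on $[0,1]$ for some $C>0$.

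Fix $x\in E_j\cap N$, so that $v'(0)=0$. By Fubini's theorem in polar coordinates about the points $g_i(x)$, for almost every $y$ each of the paths $\gamma_i$ lies in $\bigcup_kE_k$ for almost every $t$. For such $y$ we have $v'(t)\notin(-\delta,0)$ for almost every $t$. If $v'(t_0)\ge0$, convexity gives $v'(t)>-\delta$, and therefore $v'(t)\ge0$, for almost every $t\in(t_0,t_0+\delta/(2C))$. Starting at $t_0=0$ and iterating, we obtain $v'\ge0$ almost everywhere. This proves \eqref{eq:min} for almost every $y$, and by continuity for all $y\in N$.

Let $J_0=\{j:p\in\overline{E_j}\}$. For $j\in J_0$, \eqref{eq:min} shows that $u-H_j$ attains its minimum over $N$ at each point of $E_j\cap N$, and hence also at $p$, where it vanishes. Thus $u\ge H_j$, with equality on $E_j\cap N$. The other sets $E_j$ avoid a neighborhood of $p$. Therefore $u=\max_{j\in J_0}H_j$ near $p$.

It remains to discard the indices that do not give extreme points. If $\nabla H_j(p)$ is an interior point of the convex hull, then $H_j<u$ in a punctured neighborhood of $p$. If it lies strictly between two extreme points $\nabla H_i(p)$ and $\nabla H_k(p)$, then $H_j$ is a convex combination of $H_i$ and $H_k$, by \eqref{eq:generic}. In both cases $j$ can be omitted.
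\end{proof}

The lemma describes $\supp\Delta u$ near $p$. If $\#J=1$, it is empty. If $J=\{i,j\}$, it is the analytic arc $\{H_i=H_j\}$. If $\#J=m\ge3$, we call $p$ a \emph{vertex}. List the corners of the convex polygon counterclockwise as $\nabla H_{j_1}(p),\dots,\nabla H_{j_m}(p)$. In directions close to the outer normal of a side, only the two functions belonging to that side compete for the maximum. Away from these directions a single function is largest. So the support consists of $m$ analytic arcs issuing from $p$, and in the sectors between them $u$ equals $H_{j_1},\dots,H_{j_m}$, in counterclockwise order.

\subsection{The global structure}

We use ``definable'' and ``cell'' in the sense of the appendix. The sign of a real number is one of $+$, $-$, $0$.

\begin{prop}\label{prop:cell}
Let $T$ be a bounded open cell. Let $f_1,\dots,f_n$ be definable holomorphic functions on $T$, pairwise different at every point, such that for distinct $i,j,k$ each of the functions
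\begin{equation}\label{eq:signs}
\re(f_i-f_j),\qquad\im(f_i-f_j),\qquad\im\frac{f_i-f_j}{f_k-f_j}
\end{equation}
has constant sign on $T$. If $u$ is subharmonic on $T$ and satisfies \eqref{eq:inclusion}, then $\Sigma=\supp\Delta u$ is a union of finitely many vertices and finitely many disjoint open analytic arcs of finite length.
\end{prop}

\begin{proof}
A holomorphic function with vanishing imaginary part is constant, so \eqref{eq:generic} holds at every point of $T$. By Lemma~\ref{lem:max}, the vertices form a discrete closed subset of $T$, and the rest of $\Sigma$ has at most countably many components, which are analytic curves. We call them \emph{edges}. Each component of $T\setminus\Sigma$ has a \emph{label} $j$, determined by $2\partial u=f_j$. An oriented edge has a fixed label on its right and a different fixed label on its left.

The tangent to an edge with labels $i,j$ is perpendicular to $\overline{f_i-f_j}$. By \eqref{eq:signs}, both coordinates are monotone along the edge. So the edge is not a closed curve, it has finite length, and each of its two endpoints is a vertex or lies on $\partial T$.

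\smallskip
\emph{Step 1: crossings with an exhaustion.} Write $T=\{x+iy:a<x<b,\ \psi_0(x)<y<\psi_1(x)\}$. Map $(0,1)^2$ onto $T$ by the definable $C^1$ diffeomorphism
\[
x=a+t_1(b-a),\qquad y=(1-t_2)\psi_0(x)+t_2\psi_1(x),
\]
and let $K_t$ be the image of $[t,1-t]^2$, for $0<t<1/2$. The curves $\partial K_t$ are pairwise disjoint. Hence, for all but countably many $t$, the curve $\partial K_t$ contains no vertex and no subarc of an edge. We consider only such $t$.

By uniform finiteness (see the appendix), there is $M_0$, independent of $t$, with the following property. The curve $\partial K_t$ splits into at most $M_0$ points and at most $M_0$ open $C^1$ arcs $\gamma$, on each of which all the functions $\re((f_i-f_j)\gamma')$ have constant sign.

Suppose that such an arc meets an edge with labels $i,j$. Then $\re((f_i-f_j)\gamma')$ is not identically zero: otherwise $\gamma$ would follow a level curve of $H_i-H_j$ and contain a subarc of the edge. So the intersection is transversal. Since $u=\max(H_i,H_j)$ near it, the label changes there to the one with the larger value of $\re(f_\bullet\gamma')$. The order of these $n$ values is fixed along $\gamma$, so $\gamma$ meets $\Sigma$ at most $n-1$ times. Therefore
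\begin{equation}\label{eq:crossings}
\#(\Sigma\cap\partial K_t)\le M:=nM_0 .
\end{equation}

\emph{Step 2: counting vertices.} The argument is a discrete version of computing the area of a gradient image from boundary data. Fix $z_0\in T$ and put $q_j=\overline{f_j(z_0)}\in\R^2$. Give an oriented edge with right label $i$ and left label $j$ the weight $\det(q_i,q_j)$. Reversing the orientation changes the sign of the weight. Let $L=\max_{i,j}|\det(q_i,q_j)|$. Let $\delta$ be the least positive number of the form $\det(q_j-q_i,q_k-q_i)$, or $\delta=1$ if there is none.

Let $p$ be a vertex, with labels $j_1,\dots,j_m$ in counterclockwise order, and put $j_{m+1}=j_1$. The triangles with corners $\overline{f_{j_1}(p)},\overline{f_{j_l}(p)},\overline{f_{j_{l+1}}(p)}$, $2\le l\le m-1$, are positively oriented. By the last condition in \eqref{eq:signs}, this remains true when $p$ is replaced by $z_0$. So the weights of the edges leaving $p$ add up to
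\begin{equation}\label{eq:area}
\sum_{l=1}^m\det(q_{j_l},q_{j_{l+1}})=\sum_{l=2}^{m-1}\det(q_{j_l}-q_{j_1},\,q_{j_{l+1}}-q_{j_1})\ge\delta .
\end{equation}

The compact set $K_t$ contains a finite number $\kappa$ of vertices. The parts of edges in the interior of $K_t$ are open arcs, whose ends are vertices or points of $\Sigma\cap\partial K_t$. At most $n$ ends lie at each vertex, and at most two at each boundary point. By \eqref{eq:crossings} there are at most $n\kappa/2+M$ such arcs.

Add \eqref{eq:area} over the vertices in $K_t$. An arc with both ends at vertices contributes two opposite weights. At most $2M$ arcs have an end on $\partial K_t$. Hence
\[
\delta\kappa\le2ML .
\]
So the number of vertices in $K_t$, and the number of edges meeting its interior, are bounded independently of $t$. Letting $t\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
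Pass to the square-free part of $Q$ over the field of meromorphic functions on $\Omega$. We find a finite set $Z_0\subset B$ outside which $Q(z,\cdot)$ has a constant number $n\geq1$ of distinct roots, given locally by holomorphic functions $f_1,\dots,f_n$.

Decompose $B$ into finitely many cells so that $Z_0$ is a union of cells. An open cell is simply connected, so the $f_j$ are single-valued on it. Their graphs are the connected components of a definable set, so the $f_j$ are definable. Refine the decomposition so that the functions \eqref{eq:signs} have constant sign on each open cell. Proposition~\ref{prop:cell} now applies to all open cells.

Let $Z$ be the finite set consisting of the zero-dimensional cells, the endpoints of the one-dimensional cells, and the vertices and endpoints of edges in the open cells. It remains to examine a component $\Gamma$ of $L\setminus Z$, where $L$ is a one-dimensional cell. There are finitely many such components, and they have finite length.

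A point $q\in\Gamma$ has a neighborhood $N$ that meets no edge, no point of $Z$ and no other one-dimensional cell, and that is divided by $\Gamma$ into two connected parts. We may assume that the $f_j$ are single-valued on $N$ and that $N$ is simply connected. In the two parts $u$ is harmonic. So it coincides there with functions $H$ and $\widetilde H$, harmonic on $N$, such that $2\partial H=f_i$ and $2\partial\widetilde H=f_j$ for some $i,j$. Since $u$ is continuous on $N$, we have $H=\widetilde H$ on $\Gamma\cap N$.

If $i=j$, then $u$ is harmonic near $q$. If $i\ne j$, then $H-\widetilde H$ has nonzero gradient, and near $q$ the curve $\Gamma$ is the analytic arc $\{H=\widetilde H\}$. In this case $u$ is either the maximum or the minimum of $H$ and $\widetilde H$, and the minimum is not subharmonic. Each of the two cases is an open condition on $q$. Therefore $\Gamma$ is either disjoint from $\supp\Delta u$ or an analytic arc contained in it. The formula for $\Delta u$ on the arcs follows from Green's formula.
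\end{proof}

\section{Critical vector-valued measures}\label{sec:critical}

A Taylor expansion, as in \cite[Proposition~2.1]{MS}, gives $\frac d{dt}E(\vec\mu^{\,t})|_{t=0}=\re\mathcal D_h$, where
\[
\mathcal D_h=-\sum_{j,k}a_{jk}\iint\frac{h(x)-h(y)}{x-y}\,d\mu_j(x)\,d\mu_k(y)+\sum_j\int\Phi_j'h\,d\mu_j .
\]
Since $\mathcal D_h$ is complex linear in $h$, the vector $\vec\mu$ is critical if and only if $\mathcal D_h=0$ for all $h\in C_c^2(\C)$.

\begin{lem}\label{lem:hopf}
We have $\xi\in L^2_{\rm loc}$, and for every $h\in C_c^2(\C)$,
\begin{equation}\label{eq:hopf}
\mathcal D_h=\frac1\pi\int\ip{\xi}{\xi}\,\db h\;dm_2 .
\end{equation}
\end{lem}

\begin{proof}
For every compact set $K$,
\[
\int_K\frac{dm_2(z)}{|x-z|\,|y-z|}\le C_K\Bigl(1+\log^+\frac1{|x-y|}\Bigr).
\]
As the energies are finite, the functions $z\mapsto\int|x-z|^{-1}d\mu_j(x)$ belong to $L^2_{\rm loc}$. This proves the first claim and justifies the use of Fubini's theorem below. By \eqref{eq:fields},
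\begin{equation}\label{eq:expand}
\ip{\xi}{\xi}=\ip{V'}{V'}+\sum_j\Phi_j'C^{\mu_j}+\sum_{j,k}a_{jk}C^{\mu_j}C^{\mu_k}.
\end{equation}
The first term contributes nothing to \eqref{eq:hopf}. The Cauchy--Pompeiu formula, applied to $\Phi_j'h$ and to $h$, gives
\[
\frac1\pi\int\frac{\Phi_j'(z)\,\db h(z)}{x-z}\,dm_2(z)=\Phi_j'(x)h(x),\qquad
\frac1\pi\int\frac{\db h(z)\,dm_2(z)}{(x-z)(y-z)}=-\frac{h(x)-h(y)}{x-y}
\]
for $x\ne y$. Integrate these identities against $\mu_j$ and $\mu_j\times\mu_k$, respectively; the latter measure does not charge the diagonal. This yields \eqref{eq:hopf}.
\end{proof}

Let $\pi_j$ be the orthogonal projection onto $\beta_j^\perp$, extended to $\C^r$. We shall use the identities
\begin{equation}\label{eq:split}
\ip{\beta_j}{\xi}^2=a_{jj}\bigl(\ip{\xi}{\xi}-\ip{\pi_j\xi}{\pi_j\xi}\bigr),\qquad
\db(\pi_j\xi)=-\pi\sum_{k\ne j}(\pi_j\beta_k)\,\mu_k .
\end{equation}
The measure $\mu_j$ does not appear in the second one.

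\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:hopf} and Weyl's lemma, $\vec\mu$ is critical if and only if $\ip{\xi}{\xi}$ agrees almost everywhere with an entire function. By \eqref{eq:expand} and \eqref{eq:R}, $\ip{\xi}{\xi}-R\to0$ at infinity. So this entire function can only be $R$.

Let $\vec\mu$ be critical and $p\in\supp\mu_j\setminus S$. The other components vanish near $p$. By \eqref{eq:split},
\begin{equation}\label{eq:holo}
\pi_j\xi\ \text{ and }\ \ip{\beta_j}{\xi}^2\ \text{ are holomorphic near }p .
\end{equation}
Near $p$, the function $u=-\sum_ka_{jk}U^{\mu_k}-\phi_j/2$ is subharmonic, with $\Delta u=2\pi a_{jj}\mu_j$ and $2\partial u=-\ip{\beta_j}{\xi}$. Thus $2\partial u$ satisfies a quadratic equation with holomorphic coefficients, and Theorem~\ref{thm:scalar} describes $\supp\mu_j$ near $p$.

On each arc, $\ip{\beta_j}{\xi}$ extends holomorphically from both sides. The two extensions are different and, by \eqref{eq:holo}, have the same square. So they are opposite. Since $\pi_j\xi$ has no jump, $\xi_+=s_j\xi_-$. Finally, the Sokhotski--Plemelj formula gives
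\[
2\pi i\,\beta_j\,d\mu_j=(\xi_+-\xi_-)\,dz=\frac{2\ip{\beta_j}{\xi_+}}{a_{jj}}\,\beta_j\,dz,
\]
which is the second identity in \eqref{eq:jump}.
\end{proof}

The next lemma replaces the usual verification that symmetric functions of the branches have no jumps. It requires no information on the supports.

\begin{lem}\label{lem:invariant}
Let $\vec\mu$ be critical, with mutually singular components, and let $P$ be a $W$-invariant polynomial. If $\xi$ is essentially bounded on a disc $B$, then $P(\xi)$ agrees almost everywhere on $B$ with a holomorphic function.
\end{lem}

\begin{proof}
Fix $j$. Since $P$ is invariant under $s_j$, it is a polynomial in $\ip{\beta_j}{x}^2$ and the coordinates of $\pi_jx$. By the first identity in \eqref{eq:split} and Theorem~\ref{thm:local}, $P(\xi)$ is then a polynomial in $R$ and the coordinates of $\pi_j\xi$. Lemma~\ref{lem:product} and the second identity in \eqref{eq:split} show that $\db P(\xi)$ is a measure on $B$, and that
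\[
|\db P(\xi)|\le C\sum_{k\ne j}\mu_k .
\]
This holds for every $j$. Choose a Borel partition $X_1,\dots,X_d$ of $\C$ such that $\mu_k$ is concentrated on $X_k$. The $j$th inequality shows that $|\db P(\xi)|$ gives no mass to $X_j\cap B$. Hence $\db P(\xi)=0$ on $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). The components have no atoms and their supports meet in a finite set, so they are mutually singular. By \eqref{eq:holo}, $\xi$ is locally bounded off $S$.

(b)$\Rightarrow$(c). Let $P$ be invariant, of degree $m\ge1$. By Lemma~\ref{lem:invariant}, $P(\xi)$ agrees almost everywhere with a function $F$ holomorphic outside a finite set. Let $p$ be a point of that set. The function $|F|^{2/m}$ is subharmonic in a punctured neighborhood of $p$. It is integrable near $p$, because $|F|^{2/m}\le C(1+|\xi|^2)$. The mean value inequality on the disc with center $z$ and radius $|z-p|/2$ gives
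\[
|F(z)|^{2/m}=o(|z-p|^{-2}),\qquad z\to p .
\]
So $p$ is a removable singularity or a pole of order at most $m-1$. At infinity $F$ has polynomial growth, and therefore it is rational. Since $\xi$ is locally bounded off $S$, all poles lie in $S$.

(c)$\Rightarrow$(d). The coefficients of $\prod_{\lambda'\in W\lambda}(w-\ip{\lambda'}{x})$ are invariant polynomials of $x$. So \eqref{eq:curve} has rational coefficients. Together with the previous step, this also proves (i).

(d)$\Rightarrow$(a). By \eqref{eq:rho}, $\sigma=\sum_j\ip{\rho}{\beta_j}\mu_j$ is a positive measure whose support is $\bigcup_j\supp\mu_j$. Its Cauchy transform $\ip{\rho}{\xi}-\ip{\rho}{V'}$ satisfies a polynomial equation almost everywhere. By Theorem~\ref{thm:scalar}, $\supp\sigma$ is a finite analytic graph, and $\sigma$ has positive density on its arcs.

Enlarge the finite set $Z$ of this graph by adding the points of $\supp\sigma$ at which the equations for the coordinates of $\xi$ have branch points, poles or colliding roots. Let $\Gamma$ be one of the resulting arcs. Near a point of $\Gamma$, the function $\xi$ is holomorphic on each side, and its coordinates are roots of those equations. So it extends holomorphically across $\Gamma$ from each side, and on $\Gamma$
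\[
\sum_j\beta_j\,d\mu_j=\frac1{2\pi i}(\xi_+-\xi_-)\,dz=\omega\,ds
\]
with a continuous function $\omega:\Gamma\to\R^r$. This function has no zeros, since $\ip{\rho}{\omega}=d\sigma/ds>0$.

Each $\mu_j$ is dominated by a multiple of $\sigma$, so it has a density on $\Gamma$. By mutual singularity, exactly one of these densities is nonzero at almost every point of $\Gamma$. Thus $\omega$ takes values in the union of the rays $(0,\infty)\beta_j$ almost everywhere, and by continuity everywhere. These rays are disjoint and closed in $\R^r\setminus\{0\}$, and $\Gamma$ is connected. So $\omega$ stays on a single ray, and only one component charges $\Gamma$. It follows that $S\subset Z$, which proves (a).

We have also shown that $\supp\mu_j$ is the closure of a union of some of the arcs $\Gamma$. On these arcs \eqref{eq:holo} holds, and \eqref{eq:jump} follows exactly as in the proof of Theorem~\ref{thm:local}. This proves (ii).

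For (iii), let $P_1,\dots,P_l$ be homogeneous generators of the invariants, of degrees $1\le m_i\le N$. At a common zero $x\in\C^r$ of the $P_i$, the polynomial $\prod_{\lambda'\in W\lambda}(w-\ip{\lambda'}{x})$ is a power of $w$ for every $\lambda$, so $x=0$. By homogeneity, $|x|\le C\max_i|P_i(x)|^{1/m_i}$ on $\C^r$. By (i), $|\xi(z)|=O(|z-p|^{-1+1/N})$ near $p\in S$. Since $\xi$ is locally bounded off $S$, both claims follow from \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
Condition (a) or (b) of Theorem~\ref{thm:main} holds. We have $\xi_1+\xi_2+\xi_3=0$ and $\frac12(\xi_1^2+\xi_2^2+\xi_3^2)=R$. The function $D=-\xi_1\xi_2\xi_3$ is an invariant of degree three evaluated at $\xi$. So it is rational, with poles of order at most two in $S$, and it has no poles if the Cauchy transforms are bounded.

Near a pole of $D$, the three solutions of the cubic are asymptotic to the three cube roots of $-D$. By \eqref{eq:jump} and \eqref{eq:A2}, the density on an arc is $1/(2\pi)$ times the distance between two of the solutions. This distance is $\sqrt3\,|D|^{1/3}(1+o(1))$.
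\end{proof}

\begin{remark}
Hard edges and log-rational fields can be included. Let $F_0\subset\C$ be finite, let $V'$ be rational with poles in $F_0$, and require $\mathcal D_h=0$ only for $h\in C_c^2(\C\setminus F_0)$. Formula \eqref{eq:hopf} holds for these $h$, so $\ip{\xi}{\xi}$ is holomorphic off $F_0$. The equivalence of (a)--(d) and assertion (ii) remain true. In the proof, one adds $F_0$ to each exceptional set. In the step (b)$\Rightarrow$(c), one uses that $q\xi\in L^2_{\rm loc}$ for a polynomial $q$ clearing the poles of $V'$.
\end{remark}

\section{The necessity of a finite group}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) For a large parameter $T>0$, put
\[
I_j=[3j-1,3j+1],\qquad V(z)=T\rho\prod_{k=1}^d(z-3k)^2 .
\]
Minimize $E$ over all vectors with $\supp\mu_j\subset I_j$ and $|\mu_j|=m_j$. The intervals are disjoint, so the off-diagonal terms of $E$ are weakly continuous. The diagonal terms are lower semicontinuous and bounded below. Thus a minimizer $\vec\mu$ exists, and its components have finite energy.

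Each $\mu_j$ minimizes the energy when the other components are fixed. By the Frostman inequalities \cite[Theorem~I.1.3]{ST}, there is a constant $\ell_j$ such that the function
\[
2a_{jj}U^{\mu_j}+2\sum_{k\ne j}a_{jk}U^{\mu_k}+\phi_j
\]
is at least $\ell_j$ quasi-everywhere on $I_j$, and at most $\ell_j$ on $\supp\mu_j$. The middle term is bounded on $I_j$, uniformly in $T$.

Integrate the first inequality against normalized Lebesgue measure on the interval $[3j-T^{-1/2},3j+T^{-1/2}]$. The potential of this measure is at most $\frac12\log T+1$, and $\phi_j=O(1)$ on the interval. Hence $\ell_j\le C\log T$. Since $U^{\mu_j}\ge-m_j\log2$ on $I_j$, the second inequality gives $\phi_j\le C'\log T$ on $\supp\mu_j$. By \eqref{eq:rho}, $\phi_j\ge cT$ at the endpoints of $I_j$, with $c>0$. So for large $T$ the support of $\mu_j$ contains neither endpoint.

If $h$ is real-valued and $t$ is small, $\vec\mu^{\,t}$ is therefore a competitor in the minimization, and $\re\mathcal D_h=0$. The supports and the coefficients of the $\Phi_j$ are real, so $\mathcal D_h$ is real, and it vanishes. By linearity, $\mathcal D_h=0$ for all complex-valued $h$.

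(ii) Let $\Omega$ be the complement of the supports, and let $\Lambda$ be the set of $\lambda'\in\R^r$ such that $Q(z,\ip{\lambda'}{\xi(z)})=0$ on $\Omega$. Then $\lambda\in\Lambda$. Since $\mu_j$ is nonzero and has no atoms, Theorem~\ref{thm:local} provides an arc of $\supp\mu_j$ across which $\xi$ continues analytically to $s_j\xi$. So if $\lambda'\in\Lambda$, then $Q(z,\ip{s_j\lambda'}{\xi})=0$ on one side of this arc. As $\Omega$ is connected, $s_j\lambda'\in\Lambda$. It follows that $W\lambda\subset\Lambda$.

Suppose that $\ip{\lambda'-\lambda''}{\xi}=0$ on $\Omega$. The jump of $\xi$ across the arc just chosen is a nonzero multiple of $\beta_j$, so $\ip{\lambda'-\lambda''}{\beta_j}=0$ for every $j$, and $\lambda'=\lambda''$. Thus the holomorphic functions $\ip{\lambda'}{\xi}$, $\lambda'\in W\lambda$, are distinct roots of $Q$. This gives $\deg_wQ\ge\#W\lambda$.

Finally, if $W$ is finite, then every critical measure with finite $S$ has algebraic $\xi$, by Theorem~\ref{thm:main}. If $W$ is infinite, some vector of a basis of $\R^r$ has an infinite orbit. By (ii), the measures constructed in (i) then have empty $S$ and non-algebraic $\xi$.
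\end{proof}

\appendix

\section{Sets of finite perimeter and definable sets}

\subsection{Partitions}

Let $E_1,\dots,E_n$ be a measurable partition, up to null sets, of a disc, and suppose that the gradients of the characteristic functions $\chi_j$ are finite measures. De Giorgi's theorem gives $D\chi_j=\nu_j\,\mathcal H^1|_{\partial^*E_j}$, where $\partial^*E_j$ is the reduced boundary and $\nu_j$ is the inner unit normal. Moreover, $\mathcal H^1$-almost every point of $\partial^*E_j$ belongs to exactly one other set $\partial^*E_k$, and there $\nu_k=-\nu_j$. See \cite[Theorems~3.59 and~4.17]{AFP}. Consequently,
\begin{equation}\label{eq:partition}
D\chi_j=\sum_{k\ne j}\nu_j\,\mathcal H^1|_{\partial^*E_j\cap\partial^*E_k},\qquad \nu_k=-\nu_j\ \text{ on }\partial^*E_j\cap\partial^*E_k .
\end{equation}

\subsection{Cell decomposition}

``Definable'' means definable in the o-minimal structure $\R_{\rm an}$, that is, globally subanalytic. If the coefficients of $Q$ in Theorem~\ref{thm:scalar} are polynomials, one may read ``semialgebraic'' instead. The following facts can be found in \cite[Sections~2 and~4 and Appendix~B]{DM}.

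\begin{enumerate}[\rm (1)]
\item The restriction to a disc of a function analytic near its closure is definable. Definability is preserved by Boolean operations, projections, arithmetic operations, composition and differentiation.
\item A definable set has finitely many connected components, and each is definable. In a definable family of sets, the number of components is uniformly bounded (\emph{uniform finiteness}).
\item A definable function of one variable is piecewise $C^1$ and monotone, with finitely many pieces.
\item Given finitely many definable subsets of the plane, the plane can be partitioned into finitely many \emph{cells} so that each given set is a union of cells. Such a partition can be chosen to refine any previous one. A bounded cell is a point, an open vertical segment, the graph of a definable $C^1$ function on an open interval, or an open set
\[
\{x+iy:\ a<x<b,\ \psi_0(x)<y<\psi_1(x)\}
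\]
with definable $C^1$ functions $\psi_0<\psi_1$.
\end{enumerate}
By (3), a bounded one-dimensional cell has finite length and two endpoints.

\end{document}
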